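\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ox}{\otimes}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\hilb}{\mathbf{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{Positivity and the Correspondence between\\ Nuclear and Trace Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abramsky, Blute and Panangaden construct a trace on the composites of two
nuclear morphisms in a tensored $*$-category, under the hypothesis that its
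value does not depend on the factorization. We study when this hypothesis can
be dropped. If the underlying $*$-category can be faithfully represented on
inner product spaces, with the scalars acting boundedly, then the composites of
\emph{three} nuclear morphisms always form a trace ideal, and the trace is
parametric.

This is sharp. Without positivity there may be no trace ideal at all, and three
cannot be replaced by two, even in a $C^*$-category. For tensored
$C^*$-categories with scalars $C(X)$, we characterize the spaces $X$ over which
two factors always suffice, both for the scalar trace and for the parametric
one. They suffice when $X$ is a point, and not when $X$ is an interval.

Finally, we prove a converse suggested by the same authors: a geometry of
interaction construction turns any parametric trace ideal into a nuclear ideal.
\end{abstract}

\section{Introduction}

This paper concerns the relationship between two structures introduced by
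Abramsky, Blute and Panangaden \cite{ABP}. A \emph{nuclear ideal} $\cN$ is a
class of morphisms which can be transposed, as Hilbert-Schmidt maps can. A
\emph{trace ideal} is a class of morphisms which can be traced. Two nuclear maps
$f\colon A\to B$ and $g\colon B\to A$ can be paired to give a scalar, and $\cN$
is called \emph{traced} if this scalar depends only on $gf$. Theorem 8.15 of
\cite{ABP} states that the class $\cN^2$ of composites of two nuclear maps is
then a trace ideal. The hypothesis is checked there one example at a time, and
parametric traces require a further structure, a parametrized nuclear ideal.

Later work on this construction retains a hypothesis of the same kind. Stolz and
Teichner \cite{ST} define a trace on the \emph{thick} endomorphisms of an object
which has their \emph{trace property}. Without that property they obtain a
pairing, which is a function of two thick morphisms and not of their composite.
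Goncharov and Schr\"oder \cite{GS} obtain a parametric trace whenever a certain
rewiring operation is well defined, and they verify this for Hilbert spaces.
Abramsky and Heunen \cite{AH} also treat the trace ideal of Hilbert spaces, and
show that this category has no total trace. We know of no earlier result
deriving the uniqueness of the trace from the nuclear ideal for a general class
of categories.

Our first goal is such a result. We call a tensored $*$-category \emph{positive}
if it can be faithfully represented on inner product spaces with the scalars
acting boundedly. The representation need not respect the tensor product, and the
category need not be additive or complete. We show that in a positive category
$\cN^3$ is a parametric trace ideal, for every nuclear ideal $\cN$
(Theorem~\ref{cube}). Without positivity, a category with a nuclear ideal may
have no trace ideal of any kind (Theorem~\ref{none}). The gain obtained from an
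extra factor recalls Grothendieck's trace formula for $2/3$-nuclear operators on
Banach spaces \cite{Gr}.

One would of course prefer $\cN^2$ to $\cN^3$. For tensored $C^*$-categories with
scalars $C(X)$ we settle this question completely (Theorem~\ref{main}). Every
nuclear ideal over $X$ is traced if and only if every decreasing limit of
nonnegative continuous functions on $X$ is continuous on a dense open set. This
holds whenever the scalars form a von Neumann algebra, and it fails for
$X=[0,1]$. The parametric trace exists on $\cN^2$ in every category over $X$ if
and only if every nonempty zero set of $X$ has interior. The counterexamples use
states which have norm one but whose associated operators vanish.

A further goal is the converse. The conclusion of \cite{ABP} suggests that a
variant of the construction of Joyal, Street and Verity \cite{JSV} should produce
a nuclear ideal from a trace ideal. Malherbe, Scott and Selinger \cite{MSS}
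extend that construction to partial traces for which every symmetry map is
traceable, a condition which trace ideals need not satisfy. We give a
construction for trace ideals (Theorem~\ref{int}).

One clause of the sliding axiom in \cite{ABP} fails for trace class operators and
has to be amended. This is explained in Remark~\ref{slide}.

\section{Categorical Preliminaries}

We write monoidal categories as if they were strict, with unit $I$ and symmetry
$c$. A \emph{state} is a morphism with domain $I$, and a \emph{scalar} is an
endomorphism of $I$. A \emph{symmetric monoidal $*$-category} has a contravariant
involution $*$ which fixes objects, preserves $\ox$ and makes the structural
isomorphisms unitary. It is a \emph{tensored $*$-category} if it also has a
covariant, involutive, symmetric monoidal \emph{conjugate functor}
$f\mapsto\ol f$, commuting with $*$, such that $\ol s=s^*$ for scalars $s$. By an
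\emph{ideal} we mean a class of morphisms closed under composition with arbitrary
morphisms, under $\ox$ and $*$, and under conjugation if there is one.

\subsection{Combs and thick morphisms}

\begin{defn}
Given $g\colon A\to Z\ox V$ and $h\colon Z\ox U\to B$, put
\[ [h,g]=(h\ox1_V)(1_Z\ox c_{V,U})(g\ox 1_U)\colon A\ox U\to B\ox V. \]
We call $(h,g)$ a \emph{comb} presenting this morphism. If $U=V$, the
\emph{value} of the comb is $hg\colon A\to B$. A morphism is \emph{thick} if it is
presented by a comb with $A=B=I$.
\end{defn}

For combs see \cite{HC}. Thick morphisms are those of \cite{ST}, and passing to
the value is a case of the rewiring in \cite{GS}. Our problem is to decide when
the value is determined by the morphism presented.

Let $e=[b,t]\colon V\to U$ be thick, with $t\colon I\to Y\ox U$ and
$b\colon Y\ox V\to I$. For $f\colon A\ox U\to B\ox V$, we can feed the output $V$
back to the input $U$ through $e$:
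\[ \tau_{b,t}(f)=(1_B\ox b\,c_{V,Y})(f\ox1_Y)(1_A\ox c_{Y,U}\,t)\colon A\to B.\]
The first part of the next lemma is a parametric form of the argument behind the
trace pairing of \cite{ST}.

\begin{lem}\label{exch}
Let $e=[b,t]$ and $f$ be as above.
\begin{enumerate}
\item If $f=[h,g]$, then $h(1_Z\ox e)g=\tau_{b,t}(f)$. In particular,
$h(1_Z\ox e)g$ depends on the comb only through $[h,g]$.
\item The morphism $(1_B\ox e)f$ is presented by a comb $(h,1_A\ox t)$ whose
value is $\tau_{b,t}(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), both sides have the same string diagram: the outputs of $g$ go to $h$ and
$b$, and so do the outputs of $t$. In (2), take
$h=(1_B\ox bc)(f\ox1_Y)(1_A\ox c_{Y,U})$.
\end{proof}

\subsection{Nuclear ideals}

\begin{defn}[{\cite[Definition 5.7]{ABP}}]
A \emph{nuclear ideal} in a tensored $*$-category is an ideal $\cN$ with
bijections $\theta\colon\cN(A,B)\to\Hom(I,\ol A\ox B)$ satisfying the following.
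\begin{description}
\item[(N1)] $\theta(f\ox g)=\theta(f)\ox\theta(g)$ up to the order of the
factors, $\theta(\ol f)=c\,\theta(f^*)=\ol{\theta(f)}$, and $\theta(t)=t$ for
$t\in\cN(I,A)$.
\item[(N2)] $\theta(ghf^*)=(\ol f\ox g)\theta(h)$ for nuclear $h$ and arbitrary
$f,g$.
\item[(N3)] $gf=[\theta(f^*)^*,\theta(g)]$ for composable nuclear $f,g$.
\end{description}
We write $\cN^n$ for the ideal of composites of $n$ nuclear maps.
\end{defn}

By (N1), all states are nuclear, and so $1_I\in\cN^n$ for all $n$. Since $\theta$
is onto, every comb with $A=B=I$ has the form displayed in (N3). Hence
\emph{$\cN^2$ is the class of thick morphisms}. The scalar assigned in
\cite[Definition 8.14 and Lemma 5.8]{ABP} to an endomorphism $gf$ is
$\theta(f^*)^*\theta(g)$. Thus $\cN$ is traced precisely when, for thick
endomorphisms,
\begin{equation}\label{traced}
[b,t]=[b',t']\quad\text{implies}\quad bt=b't'.
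\end{equation}

\section{Trace Ideals}

We state the axioms of \cite{JSV} for loops which pass through a member of a
given ideal. Ideals containing $1_I$ are used to control loops in \cite{GS} as
well.

\begin{defn}\label{ti}
A \emph{trace ideal} in a symmetric monoidal $*$-category is an ideal $\cJ$
containing $1_I$, with a morphism $\tau(f,k)\colon A\to B$ for each
$f\colon A\ox U\to B\ox V$ and $k\in\cJ(V,U)$, satisfying the following.
\begin{description}
\item[(T1)] $\tau(f,k)$ depends only on $(1_B\ox k)f$. It is the \emph{trace over
$U$} of that morphism.
\item[(T2)] (\emph{Tightening and sliding})
$\tau((g\ox v)f(h\ox u),k)=g\,\tau(f,ukv)\,h$.
\item[(T3)] (\emph{Superposing}) $\tau(1_C\ox f,k)=1_C\ox\tau(f,k)$.
\item[(T4)] (\emph{Vanishing}) $\tau(f,1_I)=f$ and
$\tau(f,k\ox l)=\tau(\tau(f,l),k)$.
\item[(T5)] (\emph{Yanking}) $\tau(c_{V,U},k)=k$.
\item[(T6)] $\tau$ commutes with $*$, and with conjugation if there is one.
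\end{description}
For $k\in\cJ(U,U)$, put $\tr(k)=\tau(1_U,k)$. For $k\in\cJ(V\ox Q,U\ox Q)$, put
$k^Q=\tau(c_{V,U}\ox1_Q,k)\colon V\to U$. The trace ideal is \emph{closed} if
these partial traces satisfy $k^Q\in\cJ$ and $\tau(f,k^Q)=\tau(f\ox1_Q,k)$ for
all $f$.
\end{defn}

\begin{rem}\label{slide}
The function $\tr$ fixes scalars, is multiplicative under $\ox$, commutes with
$*$ and conjugation, and satisfies $\tr(uk)=\tr(ku)$ for $k\in\cJ$ and arbitrary
$u$. These are the axioms of \cite[Definition 8.11]{ABP}, except that sliding is
stated there as follows: if $gf$ is in the ideal, then so is $fg$, and the traces
agree. The membership assertion is false for the trace class in $\hilb$. Indeed,
for $H$ infinite-dimensional, the operators $f(a,b)=(b,0)$ and $g(a,b)=(0,b)$ on
$H\oplus H$ have $gf=0$, while $fg$ is not compact. The most one can ask is that
the traces agree whenever both are defined. We prove this for $C^*$-categories in
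Proposition~\ref{strong}.

A parametric trace ideal in the sense of \cite[Definition 8.19]{ABP} gives a
trace ideal in our sense. Take for $\cJ$ the maps $k$ such that $(1\ox k)f$ is
traceable for all $f$. The sliding axiom gives closure under composition, and
vanishing and tightening give closure under $\ox$.
\end{rem}

\begin{lem}\label{forced}
A closed trace ideal contains every thick morphism, and
$\tau(f,[b,t])=\tau_{b,t}(f)$. In particular, if a tensored $*$-category has a
closed trace ideal, then every nuclear ideal in it is traced.
\end{lem}

\begin{proof}
The map $k=(ct)(bc)\colon V\ox Y\to U\ox Y$ factors through $1_I$, so it lies in
$\cJ$. By (T2) and (T4), $\tau(F,k)=(1\ox bc)F(1\ox ct)$ for every $F$. Taking
$F=c\ox1_Y$ gives $k^Y=[b,t]$. Taking $F=f\ox1_Y$ then gives the formula. For
$f=1_U$ it says $\tr([b,t])=bt$, which implies (\ref{traced}).
\end{proof}

Given nuclear maps $y\colon V\to W$ and $x\colon W\to U$, put
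$T(f;x,y)=\tau_{b,t}(f)$, where $b=\theta(y^*)^*$ and $t=\theta(x)$.

\begin{lem}\label{axioms}
Let $n=2$ or $3$. Suppose that, for $x\in\cN^{n-1}$ and $y\in\cN$, the morphism
$T(f;x,y)$ depends only on $(1\ox xy)f$. Then $\cN^n$ is a trace ideal, with
$\tau(f,xy)=T(f;x,y)$. It is closed if $n=2$.
\end{lem}

\begin{proof}
The hypothesis is (T1). Tightening and superposing are immediate from the formula
for $\tau_{b,t}$. By (N2), for arbitrary $u,v,z$,
\[ T(f;ux,yv)=T((1\ox v)f(1\ox u);x,y),\qquad T(f;xz,y)=T(f;x,zy).\]
In the second equation, both sides have $\ol z^*$ inserted on the wire joining
$\theta(x)$ to $\theta(y^*)^*$. The first equation is sliding. Vanishing follows
from (N1) and $xy\ox x'y'=(x\ox x')(y\ox y')$. Yanking is (N3), and conjugation
is preserved by (N1). We also have $T(f;x,y)^*=T(f^*;y^*,x^*)$. This proves (T6)
for $n=2$. For $n=3$ and $x=x_1x_2$, the second equation above rewrites the right
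side as $T(f^*;y^*x_2^*,x_1^*)$, as required.

If $n=2$, then $\tau(f,[b,t])=\tau_{b,t}(f)$ for every presentation. Let
$k=[b,t]$ with $t\colon I\to Y\ox U\ox Q$ and $b\colon Y\ox V\ox Q\to I$. Then
$k^Q$ is presented by the same $b$ and $t$, with $Y\ox Q$ in the role of $Y$. So
it is thick, and $\tau(f,k^Q)$ and $\tau(f\ox1_Q,k)$ have the same diagram.
\end{proof}

\section{Positive Tensored $*$-Categories}

\begin{defn}
A \emph{representation} of a tensored $*$-category $\cC$ is a $*$-functor $E$
from $\cC$ to complex inner product spaces and adjointable linear maps, such that
$E(1_A\ox s)$ is bounded for every object $A$ and scalar $s$. We call $\cC$
\emph{positive} if its representations are jointly faithful.
\end{defn}

No compatibility of $E$ with the tensor product is required. Among the examples
of \cite{ABP}, the categories $\hilb$ and $\mathbf{URep}(G)$ are positive. So is
$\mathbf{PInj}$, which acts on $\ell^2$ spaces. So is the real form of
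$\mathbf{DRel}$, which acts on test functions by possibly unbounded operators.

\subsection{The trace on $\cN^3$}

Fix a nuclear ideal $\cN$ and a representation $E$.

\begin{lem}
If $x\colon W\to U$ is nuclear, then $E(1_Z\ox x)$ is bounded for every $Z$.
\end{lem}

\begin{proof}
Put $w=\theta(x^*)$, so that $x^*x=[w^*,w]$ by (N3). Then
$1_Z\ox x^*x=a^*\pi a$, where $a=1_Z\ox w\ox1_W$ and $\pi$ is a symmetry. As
$E(\pi)$ is unitary,
\[\|E(1_Z\ox x)\psi\|^2\le\|E(a)\psi\|^2\le
\|E(1_{Z\ox W}\ox w^*w)\|\,\|\psi\|^2.\qedhere\]
\end{proof}

In the completion of $E(Z\ox U)$, let $P=P_{Z,U}$ be the projection onto the
closed span of the ranges of the operators $E(1_Z\ox x)$, where $x$ runs over the
nuclear maps with codomain $U$. The use of this projection is modelled on the
splitting of an $H^*$-algebra into a proper part and an annihilator \cite{Am}.

\begin{lem}\label{key}
Let $g\colon A\to Z\ox U$, $h\colon Z\ox U\to B$, $v\in E(A)$ and $w\in E(B)$.
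The number
\begin{equation}\label{reg}
\ip{P\,E(g)v,\;E(h^*)w}
\end{equation}
depends on the comb $(h,g)$ only through $[h,g]$.
\end{lem}

\begin{proof}
For a finite set $S$ of nuclear maps into $U$, let
$Q_S=\sum_{x\in S}E(1_Z\ox xx^*)$. This is a bounded positive operator. For
$n\ge1$, the power $Q_S^n$ is a sum of operators $E(1_Z\ox e)$, over a list of
thick maps $e$ which does not depend on $Z$. By Lemma~\ref{exch}(1), the number
$\ip{p(Q_S)E(g)v,E(h^*)w}$ therefore depends only on $[h,g]$, for each polynomial
$p$ with $p(0)=0$.

Given two combs presenting the same morphism, choose $M$ larger than the norms of
the two operators $Q_S$. For both combs, $1-(1-Q_S/M)^n$ converges strongly to the
projection $P_S$ onto $(\ker Q_S)^\perp$. This space is the closed span of the
ranges of the $E(1_Z\ox x)$ with $x\in S$. Finally, $P_S$ increases strongly to
$P$ as $S$ grows.
\end{proof}

Call a comb $(h,g)$ \emph{$\cN$-guarded} if $g=(1_Z\ox x)g_0$ or
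$h=h_0(1_Z\ox x)$ for some nuclear $x$.

\begin{thm}\label{cube}
Let $\cN$ be any nuclear ideal in a positive tensored $*$-category. Two
$\cN$-guarded combs which present the same morphism $A\ox U\to B\ox U$ have the
same value. The ideal $\cN^3$ is a trace ideal, with $\tau(f,xy)=T(f;x,y)$ for
$x\in\cN^2$ and $y\in\cN$.
\end{thm}

\begin{proof}
For an $\cN$-guarded comb, $P$ fixes $E(g)v$ or $E(h^*)w$. So (\ref{reg}) equals
$\ip{E(hg)v,w}$, and the first claim follows from Lemma~\ref{key} and joint
faithfulness. If $x=x_1x_2$ with both factors nuclear, then
$\theta(x)=(1\ox x_1)\theta(x_2)$. By Lemma~\ref{exch}(2), $(1\ox xy)f$ is
presented by an $\cN$-guarded comb with value $T(f;x,y)$. Now apply
Lemma~\ref{axioms}.
\end{proof}

The first claim extends the trace to all $\cN$-guarded combs. For example, if
$f\colon A\to U$ and $g\colon U\to B$, then $c(f\ox g)=[g,f]$ has trace $gf$ as
soon as one of $f,g$ is nuclear. In \cite[Lemma 8.20]{ABP} this is obtained when
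both are nuclear and a parametrized nuclear ideal is given.

\subsection{A nuclear ideal with no trace}

\begin{thm}\label{none}
There is a tensored $*$-category with finite hom-sets and a nuclear ideal which
has no trace ideal, either in the sense of Definition~\ref{ti} or in that of
\cite[Definition 8.11]{ABP}.
\end{thm}

\begin{proof}
Begin with the free symmetric monoidal $*$-category on a state $u\colon I\to U$,
with the identity as conjugation. A morphism $U^{\ox m}\to U^{\ox n}$ is a diagram
whose components are through strands, outputs carrying $u$, inputs carrying
$u^*$, and copies of the scalar $\varepsilon=u^*u$. The diagrams without through
strands form a nuclear ideal, where $\theta$ turns each input into an output.
Indeed, such a diagram is determined by its power of $\varepsilon$, and these
powers agree on the two sides of each of (N1)--(N3).

Let the \emph{weight} of a diagram be the number of its components which are not
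through strands. A component of a composite contains at most one component of
each factor. So composing or tensoring with another diagram never lowers the
weight. The weight is preserved by $*$ and $\theta$. We may therefore adjoin a
zero to each hom-set and identify all diagrams of weight at least two with it.
The result is a tensored $*$-category with a nuclear ideal, in which $uu^*=0$ and
$\varepsilon\ne0$.

Write $uu^*=0_{I,U}0_{U,I}$. In a trace ideal of either kind, sliding would give
\[\varepsilon=\tr(u^*u)=\tr(uu^*)=\tr(0_{U,I}0_{I,U})=0.\qedhere\]
\end{proof}

\section{Tensored $C^*$-Categories}

A \emph{tensored $C^*$-category} is a tensored $*$-category whose underlying
$*$-category is a $C^*$-category \cite{GLR}, with $\ox$ bilinear and conjugation
antilinear. Both operations are then norm continuous. The scalars form an algebra
$C(X)$ with $X$ compact Hausdorff, and we say that the category is \emph{over
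$X$}.

A positive functional $\omega$ on $\Hom(D,D)$ gives a linear, contractive
representation $E_\omega$ in $\hilb$. Here $E_\omega(B)$ is the separated
completion of $\Hom(D,B)$ for the form $\omega(g^*f)$. These representations are
jointly faithful, so Theorem~\ref{cube} applies to every tensored $C^*$-category.
We write $E_y$ for the representation given by evaluating scalars at $y\in X$.

\begin{defn}
Call $X$ a \emph{Dini space} if the pointwise limit of every decreasing sequence
of nonnegative continuous functions is continuous on some dense open set.
Following \cite{Le}, $X$ is an \emph{almost $P$-space} if every nonempty zero set
of a continuous function has nonempty interior.
\end{defn}

\begin{thm}\label{main}
Let $X$ be a nonempty compact Hausdorff space.
\begin{enumerate}
\item $X$ is a Dini space if and only if every nuclear ideal in every tensored
$C^*$-category over $X$ is traced.
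\item $X$ is an almost $P$-space if and only if every tensored $C^*$-category
over $X$ with a nuclear ideal has a closed trace ideal. In that case $\cN^2$ is a
closed trace ideal, and every closed trace ideal extends it.
\end{enumerate}
\end{thm}

\begin{rem}
A point satisfies both conditions. The spectrum of a commutative von Neumann
algebra is a Dini space: a semicontinuous function has a meagre set of
discontinuities, and meagre subsets of such a spectrum are nowhere dense
\cite[Chapter III]{Ta}.

Suppose $X$ is metrizable. Its points are zero sets, so it is an almost $P$-space
exactly when it is finite. It is a Dini space exactly when its isolated points
are dense. For if distinct points $z_j$ are dense in an open set without isolated
points, then $\sum_j2^{-j}\chi_{\{z_j\}}$ is upper semicontinuous, hence a
decreasing limit of continuous functions, and it is discontinuous at each $z_j$.
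Thus both conditions fail for $[0,1]$, while a convergent sequence with its limit
satisfies the first and not the second.
\end{rem}

We prove the forward implications here, and construct the counterexamples in
Section~\ref{sing}. Dini's theorem plays a similar role in the theory of Schatten
classes on Hilbert $C(X)$-modules \cite{SvS}.

\subsection{The trace on $\cN^2$}

Let $t\colon I\to Z\ox U$ be a state, and let $x=\theta^{-1}(t)$. Put
$q=\lambda xx^*$, with $\lambda>0$ chosen so that $\|q\|\le1$, and put
\[ t_n=(1_Z\ox(1-q)^n)\,t,\qquad \gamma_n=t_n^*t_n\in C(X).\]
The $\gamma_n$ decrease pointwise to a function $\gamma\geq0$.

\begin{lem}\label{dini}
If $\gamma$ is continuous on an open set $O$, then $\gamma=0$ on $O$.
\end{lem}

\begin{proof}
Let $\varphi\in C(X)$ be real, with support contained in $O$. By Dini's theorem,
$\varphi^2\gamma_n$ converges uniformly. The inequality $(a-b)^2\le a^2-b^2$ for
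$a\ge b\ge0$ gives $(t_n-t_m)^*(t_n-t_m)\le\gamma_n-\gamma_m$ for $n\le m$. So
$\varphi t_n$ converges in norm to a state $t'=\theta(x')$.

Since $\|q(1-q)^n\|\to0$, we have $(1\ox q)t'=0$. By (N2),
$\theta(qx')=0=\theta(0)$. Hence $qx'=0$, and so $x^*x'=0$. The nuclear maps
$x_n=\varphi(1-q)^nx$ therefore satisfy $x_n^*x'=0$. They also satisfy
$\theta(x_n)=\varphi t_n$, so $\theta(x_n^*)\to\theta(x'^*)$ by (N1). Now (N3)
gives
\[ x'^*x'=[\theta(x'^*)^*,\theta(x'^*)]
=\lim_n\,[\theta(x'^*)^*,\theta(x_n^*)]=\lim_nx_n^*x'=0.\]
Thus $x'=0$ and $t'=0$, which means $\varphi^2\gamma=0$.
\end{proof}

\begin{proof}[Proof of the forward implications in Theorem~\ref{main}]
The map $1-(1-q)^n$ factors through $x$. So for $E=E_\omega$ and $v\in E(A)$,
\begin{equation}\label{est}
\|(1-P)E(1_A\ox t)v\|\le\|E(1_A\ox t_n)v\|.
\end{equation}

Suppose $X$ is a Dini space. Take $A=I$, $E=E_y$ and $v=1$. The right side of
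(\ref{est}) is $\gamma_n(y)^{1/2}$. By Lemma~\ref{dini}, it tends to zero for all
$y$ in a dense open set. For such $y$, the number (\ref{reg}) for the comb
$(b,t)$, with $w=1$, is $(bt)(y)$. If $[b,t]=[b',t']$, Lemma~\ref{key} shows that
the continuous functions $bt$ and $b't'$ agree on a dense set. This proves
(\ref{traced}).

Suppose $X$ is an almost $P$-space, and let $z\in X$. The set
$\{y\mid\gamma_n(y)=\gamma_n(z)\text{ for all }n\}$ is a nonempty zero set. On its
interior $\gamma$ has the constant value $\gamma(z)$, so $\gamma(z)=0$ by
Lemma~\ref{dini}. Dini's theorem now gives $\|t_n\|\to0$. By (\ref{est}), $P$
fixes $E_\omega(1_A\ox t)v$ for all $\omega$, $A$ and $v$. By Lemma~\ref{key}, the
value of a comb $(h,1_A\ox t)$ is therefore determined, among combs of this form,
by the morphism it presents. Lemmas~\ref{exch}(2) and~\ref{axioms} show that
$\cN^2$ is a closed trace ideal. By Lemma~\ref{forced}, every closed trace ideal
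extends it.
\end{proof}

\subsection{Sliding}

\begin{prop}\label{strong}
In a tensored $C^*$-category over $X$ with a nuclear ideal, let
$F\colon A\ox U\to B\ox V$ and $u\colon V\to U$ be arbitrary. If $(1\ox u)F$ and
$F(1\ox u)$ both have traces, then these traces are equal. This holds for
$\cN^3$, for $\cN^2$ if $X$ is an almost $P$-space, and for $\cN^2$ with $A=B=I$
if $X$ is a Dini space.
\end{prop}

\begin{proof}
Write $(1\ox u)F=[h,g]$ and $F(1\ox u)=[h',g']$, using the combs of
Lemma~\ref{exch}(2). In all three cases the traces were computed from the numbers
(\ref{reg}). So it suffices to show, for $E=E_\omega$, that
$\ip{P\psi,\chi}=\ip{P'\psi',\chi'}$. Here $\psi=E(g)v$ and $\chi=E(h^*)w$, and
primes refer to the second comb. We abbreviate $E(1\ox a)$ to $a$. Since $\cN$ is
an ideal, the projections $P$ intertwine all such operators.

Rescaling $u$ and $F$, assume $\|u\|\le1$. Put $d_n=(1-uu^*)^n$,
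$d_n'=(1-u^*u)^n$ and $y_n=\sum_{j<n}d'_ju^*$, so that $uy_n=1-d_n$ and
$y_nu=1-d_n'$. The morphism $(1\ox y_nu)F(1\ox u)$ equals both
$[h(1\ox u),(1\ox y_n)g]$ and $[h',(1\ox y_nu)g']$. By Lemma~\ref{key},
\[\ip{P(1-d_n)\psi,\chi}=\ip{P'(1-d'_n)\psi',\chi'}.\]
The operators $d_n$ and $d'_n$ converge strongly to projections $D$ and $D'$.

For a thick $e=[b,t]$ on $U$, Lemma~\ref{exch}(1) gives
$h(1\ox ed_n)g=\tau_{b,t}((1\ox d_nu)F)$. This tends to zero, because
$\|d_nu\|\to0$. So $\ip{eD\psi,\chi}=0$. The proof of Lemma~\ref{key} puts $P$ in
the strongly closed span of such $e$, and hence $\ip{PD\psi,\chi}=0$. In the same
way, $h'(1\ox d'_ne)g'=\tau_{b,t}(F(1\ox ud'_n))$ tends to zero for thick $e$ on
$V$, and hence $\ip{D'P'\psi',\chi'}=0$. Letting $n\to\infty$ in the displayed
equation finishes the proof.
\end{proof}

\section{A Category with Singular States}\label{sing}

We now construct the counterexamples for Theorem~\ref{main}. The idea is that the
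normalized identity matrix of size $r$ has Hilbert-Schmidt norm $1$ and operator
norm $r^{-1/2}$. In the limit, it contributes to traces but not to operators. It
cannot itself be a state in our category, since $\theta^{-1}$ must be injective.
We therefore attach it to families of operators from which it cannot be separated
continuously.

\subsection{The ambient category}

Let $H_1$ and $H_2$ be copies of $\bigoplus_{j\ge1}\mathbb C^j$, and let
$L_0,L_1,L_2$ be copies of $\ell^2$. Put $H=H_1\oplus H_2$ and
$K=H\oplus L_0\oplus L_1\oplus L_2$. We use the standard bases to identify each of
these spaces with its conjugate. For $t\in K^{\ox(m+n)}$, let
$\rho_{m,n}(t)\colon K^{\ox m}\to K^{\ox n}$ be the operator with the same matrix
entries. Then $\|\rho_{m,n}(t)\|\le\|t\|$, and $\rho$ is the inverse of the usual
transposition $\theta$ in $\hilb$.

Let $\cP$ have objects $K^n$, for $n\ge0$. A morphism $K^m\to K^n$ is a bounded
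family of operators $f_{y,r}\colon K^{\ox m}\to K^{\ox n}$, indexed by $y\in X$
and $r\ge1$, taken modulo the null space of the seminorm
\[\|f\|=\sup_y\limsup_r\|f_{y,r}\|.\]
With termwise operations, $\cP$ is a tensored $C^*$-category. The maps
$\rho_{m,n}$ act termwise on its states, and satisfy (N1)--(N3) when these are
written in terms of $\rho=\theta^{-1}$.

For $i=0,1,2$, let $s_i$ be the state of $K^2$ whose $r$th term is
$r^{-1/2}\sum_{l\le r}e_l\ox e_l\in L_i\ox L_i$. These states are orthonormal and
orthogonal to $H\ox H$, but $\rho_{1,1}(s_i)=0$.

Suppose we are given continuous functions $1=g_0\ge g_1\ge\dots\ge0$ on $X$, with
pointwise limit $g$. For $i=1,2$, let $F_i(y)$ be the operator on $H_i$ which acts
on $\mathbb C^j$ as the scalar
\[\big((g_{j-1}(y)-g_j(y))/j\big)^{1/2}.\]
This scalar is at most $j^{-1/2}$, so $F_i$ is continuous in the operator norm.
Its Hilbert-Schmidt norm satisfies $\|F_i(y)\|_2^2=1-g(y)$. We also regard
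$F_i(y)$ as a vector in $H_i\ox H_i$. We now choose the $g_j$, and two states
$\xi_1,\xi_2$ of $K^2$.

\begin{description}
\item[Case A:] $X$ is not a Dini space. We can then choose the $g_j$ so that the
discontinuities of $g$ are dense in a nonempty open set $O$. After an affine
rescaling, $g\ge1/2$. Choose a nonzero real $w\in C(X)$ vanishing outside $O$, and
put
\[\xi_i=w\,(F_i+\sqrt g\,s_i+s_0).\]
Then $\xi_i^*\xi_i=2w^2$ and $\xi_2^*\xi_1=w^2$.
\item[Case B:] $X$ is not an almost $P$-space. Choose a continuous
$\varphi\colon X\to[0,1]$ whose zero set $X_0$ is nonempty and nowhere dense. Put
$g_j=(1-\varphi)^j$, so that $g=\chi_{X_0}$, and put
\[\xi_1=F_1+\sqrt g\,s_1,\qquad\xi_2=0.\]
Then $\xi_1^*\xi_1=1$.
\end{description}

\subsection{The subcategory $\cC$}

Consider the spaces of states
\[ M_1=C(X,H),\qquad M_2=C(X,H\ox H)+C(X)\xi_1+C(X)\xi_2,\]
and put $M_0=C(X)$. They are closed under conjugation, and $M_2$ is closed under
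the symmetry. An element of the closure of $M_2$ is a bounded function from $X$ to
$(H\ox H)\oplus\operatorname{span}(s_0,s_1,s_2)$, and its norm is the supremum
norm. We call its component in $H\ox H$ its \emph{regular part}.

\begin{lem}\label{contract}
Contracting one or two legs of an element of $M_1$ or $M_2$ against legs of
another such element gives an element of $M_n$, where $n$ is the number of legs
remaining.
\end{lem}

\begin{proof}
The regular part of an element of $M_2$ is continuous in operator norm and bounded
in Hilbert-Schmidt norm. Operator norm continuity settles all contractions with
$M_1$. The regular part is also weakly continuous in $H\ox H$, so it pairs
continuously with $C(X,H\ox H)$. The pairings $\xi_i^*\xi_j$ are continuous. This
settles double contractions.

In a single contraction of two elements of $M_2$, the terms involving the $s_i$
have Hilbert-Schmidt norm $O(r^{-1/2})$, and so vanish in $\cP$. What remains is
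the product of the regular parts. It lies in $C(X,H\ox H)$, because
$\|ab-a'b'\|_2\le\|a-a'\|\,\|b\|_2+\|a'\|_2\,\|b-b'\|$.
\end{proof}

Call a morphism $K^m\to K^n$ \emph{elementary} if it is a $C(X)$-multiple of one
obtained as follows. Partition the $m+n$ legs into singletons and pairs. Put an
element of $M_1$ on each singleton and an element of $M_2$ on each pair, using
$\rho$ to turn legs into inputs. A pair consisting of an input and an output may
instead carry an identity wire.

In a composite of two elementary morphisms, each connected component is a path or
a cycle, and each cycle contains at least two elements of $M_2$. By
Lemma~\ref{contract}, the composite is elementary. Hence the closed linear spans
of the elementary morphisms form a tensored $C^*$-subcategory $\cC$ of $\cP$. Its
scalars are $C(X)$, and its states of $K^2$ are the closure of $M_2$. The map
$\rho_{m,n}$ sends states of $\cC$ to morphisms of $\cC$, since it is contractive
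and sends elementary states to elementary morphisms.

\begin{lem}\label{two}
A state $\zeta$ of $K^2$ in $\cC$ with zero regular part is zero.
\end{lem}

\begin{proof}
In Case B, $\zeta$ vanishes outside $X_0$. The function $\zeta^*\zeta$ is
continuous and $X_0$ is nowhere dense, so $\zeta=0$.

In Case A, write $\zeta=\lim(R_n+\alpha_n\xi_1+\beta_n\xi_2)$ with
$R_n\in C(X,H\ox H)$. The coefficient $\alpha_nw\sqrt g$ of $s_1$ converges
uniformly, and $g\ge1/2$. So $\alpha_nw$ converges uniformly to some
$\alpha\in C(X)$ vanishing outside $O$. Likewise $\beta_nw\to\beta$. As the
regular part of $\zeta$ is zero, $R_n$ converges uniformly to
$-\alpha F_1-\beta F_2$. Therefore $\alpha F_1$ is continuous in Hilbert-Schmidt
norm, and $|\alpha|^2(1-g)$ is continuous. It follows that $g$ is continuous on
the open subset $\{\alpha\ne0\}$ of $O$, which must then be empty. So $\alpha=0$,
and likewise $\beta=0$. The coefficients of all three $s_i$ in $\zeta$ now vanish.
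\end{proof}

\begin{prop}
The images of the states of $\cC$ under the maps $\rho_{m,n}$ form a nuclear ideal
in $\cC$, with $\theta=\rho^{-1}$.
\end{prop}

\begin{proof}
The closure properties and the equations hold termwise. It remains to see that
$\rho_{m,n}$ is injective. Suppose $\rho_{m,n}(t)=0$. We show that $d^*t=0$ for
every elementary state $d$, by induction on the number of pairs in $d$. If there
are no pairs, $d^*t$ is a matrix element of $\rho_{m,n}(t)$, and so is zero.

Otherwise, after permuting legs, $d=\mu\ox d'$ with $\mu\in M_2$. Put
$\zeta=(1_{K^2}\ox d'^*)t$. By induction, $\zeta$ is orthogonal to all $v\ox v'$
with $v,v'\in M_1$, so its regular part is zero. By Lemma~\ref{two}, $\zeta=0$, and
$d^*t=\mu^*\zeta=0$. Since $t$ is in the closed span of the elementary states,
$t^*t=0$.
\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of the reverse implications in Theorem~\ref{main}]
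In Case A, $\rho_{1,1}(\xi_i)=wF_i$, and $F_1$ and $F_2$ act on orthogonal
subspaces. Thus
\[ [\xi_2^*,\xi_1]=w^2F_1F_2=0=[0,0],\qquad\text{but}\qquad
\xi_2^*\xi_1=w^2\ne0.\]
So (\ref{traced}) fails, and the nuclear ideal is not traced.

In Case B, fix $z\in X_0$, and enlarge $\cC$ by new objects $K^n_z$, for $n\ge0$.
The morphisms $K^m_z\to K^n_z$ are the bounded sequences of operators
$K^{\ox m}\to K^{\ox n}$, modulo null sequences. Between an old and a new object
there are only zero morphisms. A tensor product of objects is new if either factor
is new. A morphism of $\cC$ is tensored with a new morphism by taking its
component at $y=z$. This gives a tensored $C^*$-category over $X$. The new objects
have no nonzero states, so the nuclear ideal of $\cC$, extended by zero morphisms,
is a nuclear ideal in it.

Let $A=K^0_z$, $f=1_{A\ox K}$ and $k=[\xi_1^*,\xi_1]=F_1^2$. Since $F_1(z)=0$, we
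have $(1_A\ox k)f=0=(1_A\ox0)f$. In a closed trace ideal, (T1) and
Lemma~\ref{forced} would give
\[ 1_A=1_A\ox\xi_1^*\xi_1=\tau(f,k)=\tau(f,0)=0,\]
which is false.
\end{proof}

\section{From Trace Ideals to Nuclear Ideals}

In the construction of \cite{JSV}, every map $A^+\ox B^-\to B^+\ox A^-$ is a
morphism, and composition uses a total trace. We keep only those maps in which all
communication between the positive and negative wires passes through $\cJ$. These
compose in the manner of combs \cite{HC}. In this section we treat the names of
objects as labels of distinct wires, and omit identities and symmetries which the
labels determine.

\begin{thm}\label{int}
Let $\cC$ be a symmetric monoidal $*$-category with a trace ideal $\cJ$. There is
a tensored $*$-category $\cG$ with a nuclear ideal $\cN$, and a full and faithful
symmetric monoidal $*$-functor $\cC\to\cG$ which sends $\cJ$ into $\cN$.

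If $\cJ$ is closed, then $\cN$ is traced, the nuclear maps between objects of
$\cC$ are exactly the members of $\cJ$, and the trace induced by $\cN$ agrees with
$\tr$.
\end{thm}

\subsection{The category $\cG$}

The objects of $\cG$ are pairs $A=(A^+,A^-)$ of objects of $\cC$. A
\emph{presentation} from $A$ to $B$ is a triple
\[ f\colon A^+\ox R\to B^+\ox S,\qquad g\colon B^-\ox R'\to A^-\ox S',\qquad
k\in\cJ(S\ox S',R\ox R').\]
It \emph{presents} the map $\tau(f\ox g,k)\colon A^+\ox B^-\to B^+\ox A^-$. The
morphisms $A\to B$ of $\cG$ are the maps of $\cC$ which have a presentation. By
sliding, permuting the auxiliary wires does not change the map presented.

Let $(f,g,k)$ present $m\colon A\to B$, and let $(f',g',k')$ present
$n\colon B\to C$. Define $n\circ m$ by the presentation $(f'f,gg',k\ox k')$, where
$f'f$ is joined along $B^+$ and $gg'$ along $B^-$. By vanishing, we may close the
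loop through $k'$ first. It does not meet $f$ or $g$, so tightening and
superposing move these maps outside it. We may equally well close the loop through
$k$ first. This gives
\begin{equation}\label{comp}
n\circ m=\tau(g\,n\,f,\;k)=\tau(f'\,m\,g',\;k').
\end{equation}
The first expression does not involve the presentation of $n$, and the second does
not involve that of $m$. So composition is well defined.

The tensor product of objects is componentwise. That of morphisms is presented by
$(f\ox f',g\ox g',k\ox k')$. By (T2)--(T4), this presents the tensor product in
$\cC$ with its factors reordered, so it too is well defined. Identities and
symmetries are presented by $(1,1,1_I)$ and $(c,c^{-1},1_I)$. The axioms of a
symmetric monoidal category hold for presentations, up to permuting the auxiliary
wires. Hence they hold in $\cG$.

By (T6), the adjoint $m^*$ in $\cC$ is a morphism $B\to A$, presented by
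$(f^*,g^*,k^*)$. Put $\ol A=(A^-,A^+)$, and let $\ol m\colon\ol A\to\ol B$ be
$m^*$ with its factors exchanged. It is presented by $(g^*,f^*,k^*)$. These
presentations show that $*$ is contravariant, that conjugation is covariant, and
that both are involutive, preserve the monoidal structure and commute with each
other. They agree on scalars. So $\cG$ is a tensored $*$-category.

Every $f\colon A\to B$ in $\cC$ is presented by $(f,1_I,1_I)$ as a morphism
$(A,I)\to(B,I)$. Thus $A\mapsto(A,I)$ is a full and faithful symmetric monoidal
$*$-functor.

\subsection{A nuclear ideal for $\cG$}

Let $\widetilde\cJ$ be the class of partial traces $l^Q$ with $l\in\cJ$. It
contains $\cJ$, by yanking, and equals $\cJ$ if $\cJ$ is closed. By (T2), it is
closed under composition with arbitrary maps. Define
\[\cN(A,B)=\widetilde\cJ(A^+\ox B^-,\,B^+\ox A^-).\]

\begin{lem}\label{states}
Every member of $\cN(A,B)$ is a morphism $A\to B$, with a presentation $(f,g,l)$
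in which $f$ and $g$ are symmetries. Every morphism $I\to B$ lies in $\cN(I,B)$.
\end{lem}

\begin{proof}
Let $l\in\cJ(A^+\ox B^-\ox Q,B^+\ox A^-\ox Q)$. The symmetry used to define $l^Q$
is, after reordering, the tensor product of the symmetries
\[A^+\ox(B^+\ox Q)\to B^+\ox(A^+\ox Q),\qquad B^-\ox A^-\to A^-\ox B^-.\]
This gives the presentation. Conversely, let $(f,g,k)$ present a morphism
$I\to B$. Sliding $f$ and $g$ onto $k$ gives $\tau(f\ox g,k)=l^{S\ox R'}$, where
\[ l=(f\ox1_{R'})\,k\,(1_S\ox g)\colon
B^-\ox S\ox R'\to B^+\ox S\ox R'\]
belongs to $\cJ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{int}]
By Lemma~\ref{states}, the states of $\ol A\ox B$ are the members of
$\widetilde\cJ(A^+\ox B^-,A^-\ox B^+)$. Exchanging the two outputs is therefore a
bijection $\theta\colon\cN(A,B)\to\Hom(I,\ol A\ox B)$. We identify maps of $\cC$
which differ in this way.

Let $x\in\cN(A,B)$. If $(f,g,k)$ presents $m\colon B\to C$, then (\ref{comp})
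shows that $m\circ x$ and $(1\ox m)\circ\theta(x)$ are both $\tau(fxg,k)$. If
$(f,g,k)$ presents $n\colon A\to D$, it shows that $x\circ n^*$ and
$(\ol n\ox1)\circ\theta(x)$ are both $\tau(g^*xf^*,k^*)$. In each case the second
morphism is a state, so the first is nuclear. This proves closure under
composition and (N2). Similarly, $x\ox y$ and $\theta(x)\ox\theta(y)$ are the same
map of $\cC$ up to reordering, as are $x^*$, $\ol x$ and $\ol{\theta(x)}$. This
proves the remaining closure properties and (N1).

For (N3), let $x=l^Q\in\cN(A,B)$ and $y=l'^{\,Q'}\in\cN(B,C)$. As maps of $\cC$,
the morphisms $\theta(x^*)^*$ and $\theta(y)$ are $x$ and $y$. Present all four by
symmetries, as in Lemma~\ref{states}. Then $y\circ x$ and
$[\theta(x^*)^*,\theta(y)]$ each have the form $\tau(\pi,l\ox l')$ for a symmetry
$\pi$. In each, $\pi$ closes the wires $Q$ and $Q'$, sends the output $B^+$ of $l$
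to $l'$, sends the output $B^-$ of $l'$ to $l$, and leaves the wires $A^\pm$ and
$C^\pm$ external. So they are equal, and $\cN$ is a nuclear ideal. It contains
$\cJ$.

Finally, suppose $\cJ$ is closed, so that $\widetilde\cJ=\cJ$, and let $C=A$.
Reorder $x\ox y$ as an endomorphism $j\in\cJ$ of $A^+\ox A^-\ox B^+\ox B^-$. The
description of the wiring just given shows that $y\circ x=j^{B^+\ox B^-}$. In the
scalar $\theta(x^*)^*\circ\theta(y)$ the wires $A^\pm$ are closed as well, so this
scalar is $\tr(j)$. Since $\cJ$ is closed,
\[\theta(x^*)^*\circ\theta(y)=\tr(j)=\tr(j^{B^+\ox B^-})=\tr(y\circ x).\]
The left side therefore depends only on $y\circ x$, and it agrees with the given
trace.
\end{proof}

When $\cJ$ consists of all morphisms, $\cG$ is the compact closed category of
\cite{JSV}.

\section{Conclusions}

The uniqueness hypothesis of \cite{ABP} does not follow from the axioms for a
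nuclear ideal, even in a $C^*$-category. Positivity replaces it at the cost of one
more nuclear factor, and then supplies parametric traces as well. In the $C^*$
setting, the topology of the spectrum of the scalars decides whether that extra
factor can be needed. In the other direction, every trace ideal lies in a nuclear
ideal of a larger category, and a closed one is recovered exactly.

Our notion of positivity uses the complex numbers, and is not designed for
relational examples such as $\mathbf{XRel}$. It would be interesting to find an
order-theoretic version of Lemma~\ref{key} which applies to them.

\begin{thebibliography}{99}

\bibitem{ABP}
S.~Abramsky, R.~Blute and P.~Panangaden.
Nuclear and trace ideals in tensored $*$-categories.
\emph{Journal of Pure and Applied Algebra}, 143:3--47, 1999.
arXiv:math/9805102.

\bibitem{AH}
S.~Abramsky and C.~Heunen.
Operational theories and categorical quantum mechanics.
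arXiv:1206.0921, 2012.

\bibitem{Am}
W.~Ambrose.
Structure theorems for a special class of Banach algebras.
\emph{Transactions of the American Mathematical Society}, 57:364--386, 1945.

\bibitem{GLR}
P.~Ghez, R.~Lima and J.~Roberts.
$W^*$-categories.
\emph{Pacific Journal of Mathematics}, 120:79--109, 1985.

\bibitem{GS}
S.~Goncharov and L.~Schr\"oder.
Guarded traced categories.
In \emph{Proceedings of FoSSaCS 2018}. arXiv:1802.08756.

\bibitem{Gr}
A.~Grothendieck.
\emph{Produits tensoriels topologiques et espaces nucl\'eaires}.
Memoirs of the American Mathematical Society 16, 1955.

\bibitem{HC}
J.~Hefford and C.~Comfort.
Coend optics for quantum combs.
In \emph{Proceedings of ACT 2022}. arXiv:2205.09027.

\bibitem{JSV}
A.~Joyal, R.~Street and D.~Verity.
Traced monoidal categories.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society},
119:447--468, 1996.

\bibitem{Le}
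R.~Levy.
Almost-$P$-spaces.
\emph{Canadian Journal of Mathematics}, 29:284--288, 1977.

\bibitem{MSS}
O.~Malherbe, P.~J. Scott and P.~Selinger.
Partially traced categories.
\emph{Journal of Pure and Applied Algebra}, 216:2563--2585, 2012.

\bibitem{SvS}
A.~B. Stern and W.~D. van Suijlekom.
Schatten classes for Hilbert modules over commutative $C^*$-algebras.
arXiv:2010.07372, 2020.

\bibitem{ST}
S.~Stolz and P.~Teichner.
Traces in monoidal categories.
\emph{Transactions of the American Mathematical Society}, 364:4425--4464, 2012.

\bibitem{Ta}
M.~Takesaki.
\emph{Theory of Operator Algebras I}.
Springer-Verlag, 1979.

\end{thebibliography}

\end{document}
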